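# The Quartic Law of Low Frequency States at Finite Temperatures: A Proof and Its Range of Validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** At finite temperature the modes of a glass can be defined through an effective Hessian, the temperature times the inverse covariance of the displacements. Simulations of silica and of simpler glasses indicate that its low frequency density of states is $D(\omega)\sim\omega^4$. We prove the integrated form of this law, uniformly in the system size, for random anharmonic oscillators with weak many-body interactions in any dimension. We also find where the law ends. Up to logarithmic factors, the number of modes per site below $\omega$ is of order $\omega^5$ for $\omega>T^{1/5}$, and in thermal equilibrium it is of order $T$ for $T^{1/2}<\omega<T^{1/5}$. Well above $T^{1/5}$ the spectrum agrees to leading order with that of the ground state. The quartic law is already present after averaging over a time of order $1/\omega$.

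## I. Introduction

At zero temperature the vibrations of an amorphous solid follow from the Hessian $H$ of its potential energy $U$ at a minimum. For unit masses, the eigenvalues of $H$ are the squared frequencies. Once phonons are set aside, simulations find quasi-localized modes with the density of states

$$D(\omega)\sim\omega^4, \tag{1}$$

both in simple glass formers [1] and in silica [2]. The exponent was predicted from the global minimum of a single random anharmonic oscillator [3,4], and it also appears in mean-field models [5,6]. Other exponents, among them 3 and 5, have been reported [7,8].

At $T>0$ the instantaneous Hessian acquires negative eigenvalues. Das, Ilyin and Procaccia [9] used instead the covariance matrix $\Sigma$ of the positions, and defined (with $k_B=1$)

$$H^{(\rm eff)}=T\,\Sigma^{-1}. \tag{2}$$

Das and Procaccia [10] observed Eq. (1) for this matrix in a glass with binary forces. Guerra, Bonfanti, Procaccia and Zapperi [11] extended the observation to silica, where ternary forces are present. For 4008 atoms they fitted an exponent $3.92\pm0.17$ between 0.4 and 2.0 THz, with data from different temperatures falling on one curve.

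This evidence is numerical. It does not tell us whether the law survives in large systems, or down to what frequency it holds. Harmonic arguments, including those that weight the two wells of a defect thermally [12], do not decide this. At any fixed $T>0$, a large equilibrium system contains two-level systems [13] that occupy both of their wells, and these enter $\Sigma$ at leading order.

The aim of this paper is to answer both questions in an interacting, finite-dimensional model with many-body forces. We know of no earlier proof of Eq. (1) for $H^{(\rm eff)}$, and of no earlier determination of its range.

## II. The model glass

*Interactions.* We place a coordinate $x_i\in\mathbb R$ on each of the $N$ sites of a connected graph with distance $d(i,j)$. A ball of radius $m\ge1$ contains at most $C_gm^D$ sites, as in a $D$-dimensional lattice or network. The energy is

$$U(x)=\sum_i v_i(x_i)+W(x),\qquad v_i(x)=x^4+\theta_{i3}x^3+\theta_{i2}x^2+\theta_{i1}x. \tag{3}$$

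The interaction $W$ is any fixed $C^4$ function with two properties:

- Its partial derivatives of orders one to four are bounded by $\varepsilon$.
- $\partial_j\partial_kW\equiv0$ when $d(j,k)>1$.

Thus coordinates that share an interaction term are neighbors. Binary, ternary and higher forces of either sign are allowed.

*Disorder.* The vectors $\theta_i\in\mathbb R^3$ are independent. Their densities $f_i$ are uniformly bounded, have a common bounded support, and are uniformly bounded below in a fixed neighborhood of the origin. The $v_i$ therefore include single wells, double wells and nearly flat wells, as in the soft potential model [3,14]. We write $\mathbb E$ and $\mathbb P$ for the disorder, and $\langle\cdot\rangle$ for the Gibbs measure proportional to $e^{-U/T}$.

*Measurements at non-vanishing temperatures.* Let $\Sigma$ be the Gibbs covariance of $x$. We also consider Newtonian dynamics with unit masses, started from the canonical ensemble. With a bar denoting the time average over $[0,\tau]$, we define

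$$\Sigma_\tau=\Big\langle\,\overline{(x-\bar x)(x-\bar x)^{\mathsf T}}\,\Big\rangle. \tag{4}$$

This is the covariance about the time-averaged positions used in Ref. [11], averaged over initial conditions.

Let $H$ be the Hessian at the ground state $x^*$. Put $G=H^{-1}$, $\chi=\Sigma/T$ and $\chi_\tau=\Sigma_\tau/T$. If $n_M(\sigma)$ counts the eigenvalues of $M$ above $\sigma$, the integrated densities of states are

$$\mathcal N_0(\omega)=\frac{\mathbb E\,n_G(\omega^{-2})}{N},\qquad \mathcal N_T(\omega)=\frac{\mathbb E\,n_\chi(\omega^{-2})}{N},\qquad \mathcal N_{T,\tau}(\omega)=\frac{\mathbb E\,n_{\chi_\tau}(\omega^{-2})}{N}. \tag{5}$$

Equation (1) corresponds to $\mathcal N\sim\omega^5$. All modes are counted, with no filter on the participation ratio.

## III. Results

Unless stated otherwise, constants depend only on $C_g$, $D$ and the bounds on the $f_i$. In particular, they do not depend on $N$.

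**Theorem 1.** There are positive constants $\varepsilon_0,T_0,\omega_0,c,C,p$ such that the following holds for all $N$, $\varepsilon\le\varepsilon_0$ and $0<T\le T_0$, with $L=\ln^p(1/T)$.

(a) For $(TL)^{1/5}\le\omega\le\omega_0$,

$$c\,\omega^5\le\mathcal N_T(\omega)\le C\omega^5. \tag{6}$$

The same bounds hold for $\mathcal N_{T,\tau}(\omega)$ whenever $\tau\ge C/\omega$.

(b) For $(TL)^{1/2}\le\omega\le(TL)^{1/5}$,

$$T/L\le\mathcal N_T(\omega)\le C\,TL. \tag{7}$$

By (b), the exponent $1/5$ in (a) cannot be improved for $\mathcal N_T$. The next theorem shows that the prefactor of the quartic law is inherited from the ground state.

**Theorem 2.** Under the same assumptions, put $\eta=T^{1/12}$ and $e(\omega)=\eta\,\omega^5+T\ln^{p'}(1/T)$, with a suitable constant $p'$. Then for all $\omega>0$,

$$\mathcal N_0\big((1-\eta)\omega\big)-e(\omega)\le\mathcal N_T(\omega)\le\mathcal N_0\big((1+\eta)\omega\big)+e(\omega). \tag{8}$$

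At arbitrary coupling $\varepsilon$, Eq. (8) holds with $\ln(1/T)$ replaced by $N\ln(1/T)$, and with constants that may depend on $\varepsilon$.

Subsections A and B collect estimates on the ground state. Subsection C shows that a thermal configuration looks locally like a weak excitation of it. Subsections D to F prove the theorems. Throughout, $c$ and $C$ may change from line to line. So may $\Lambda$, which denotes a fixed power of $\ln(1/T)$.

### A. One coordinate at a time

Choose $K\ge1$ such that $\operatorname{sgn}(x)\,v_i'(x)\ge|x|^3+1+\max(1,\varepsilon)$ for $|x|\ge K$. All coordinates of a minimizer then lie in $(-K,K)$. Those of a configuration within energy 1 of the minimum are bounded by $K+1$. Integration by parts in $x_j$ shows that every moment $\langle|x_j|^m\rangle$ is bounded uniformly for $T\le1$.

The degree of the graph is bounded. Hence derivatives of $U$ up to third order are bounded when the coordinates are bounded, and everywhere

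$$|U''''(z_1,z_2,z_3,z_4)|\le C\prod_k\|z_k\|_4 .$$

A *pinned system* is obtained by freezing any set of coordinates at deterministic values. The estimates of this subsection hold uniformly over pinned systems. In each of them the ground state is almost surely unique, because the minimal energy is concave in the fields $\theta_{j1}$ and hence differentiable almost everywhere. It is almost surely nondegenerate by Sard's theorem.

Fix a free site $i$, and call the disorder at the other sites its *environment*. Let $y^t$ minimize $U$ subject to $x_i=t$, and write

$$V(t)=U(y^t)=v_i(t)+w(t).$$

Both $y^t$ and $w$ depend only on the environment. Call $t$ *regular* if this constrained minimizer is unique and nondegenerate. Regular values form an open set, which almost surely contains $x_i^*$.

At regular $t$, let $G^t$ be the inverse Hessian of the remaining coordinates. The response $\psi=dy^t/dt$ satisfies

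$$\psi_i=1,\qquad \psi_j=-\sum_{k\ne i}G^t_{jk}H_{ki}\quad(j\ne i), \tag{9}$$

with $H$ evaluated at $y^t$. Define

$$a=V'(t),\qquad b=\tfrac12V''(t)=\tfrac12\psi\cdot H\psi,\qquad \gamma=\tfrac16V'''(t)=\tfrac16U'''(\psi,\psi,\psi).$$

At fixed $t$ and environment, the map $\theta_i\mapsto(a,b,\gamma)$ is affine with unit Jacobian. Moreover, $V(t+s)-V(t)$ equals $as+bs^2+\gamma s^3$ plus a term independent of $\theta_i$.

Changing variables from $\theta_{i1}$ to $t=x_i^*$ gives, for any observable $F\ge0$,

$$\mathbb EF=\mathbb E_{\rm env}\int_{-K}^K\!dt\int\! db\,d\gamma\;2b\,f_i(\theta_i)\,F\;\mathbf 1[t\text{ minimizes }V]. \tag{10}$$

Here $\theta_i$ is fixed by $a=0$, $b$ and $\gamma$. On the domain of integration we have $0<2b\le H_{ii}\le C$, the variable $\gamma$ lies in an interval of bounded length, and $G_{ij}=\psi_j/2b$.

Next put $\Phi(z)=U(x^*+z)-U(x^*)$ and $\|z\|_H^2=z\cdot Hz$. For all real $s$,

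$$0\le\Phi(sz)=\tfrac12s^2\|z\|_H^2+\tfrac16s^3U'''(z,z,z)+O(s^4\|z\|_4^4).$$

The discriminant of this expression, and then its value at $s=1$, give

$$|U'''(z,z,z)|\le C\|z\|_H\|z\|_4^2,\qquad \|z\|_H^2\le4\Phi(z)+C\|z\|_4^4. \tag{11}$$

The Jacobian in Eq. (10) and the bound on the cubic term are the two ingredients of the single-oscillator argument [3,4]. We combine them with site-by-site averaging, in the spirit of Refs. [15,16]. Below, $C_0$ is a constant and we assume $C_0\varepsilon\le e^{-1}$.

**Lemma 1.**

(a) $\mathbb E|G_{ij}|\le C(C_0\varepsilon)^{d(i,j)}$, and $\mathbb E|\psi_j|\le(C_0\varepsilon)^{d(i,j)}$ at each fixed $t$.

(b) The stability margin $\mu_i=\inf_z\Phi(z)/z_i^2$ satisfies $\mathbb P(\mu_i<\mu)\le C\mu$.

(c) $\mathbb P\big(\sum_j|G_{ij}|>\sigma\big)\le C\sigma^{-5/2}$.

*Proof.* (a) Equation (10) gives $\mathbb E|G_{ij}|\le C\sup_t\mathbb E|\psi_j|$. In particular $\mathbb EG_{ii}\le C$, which bounds the mean of every $|G_{ij}|$. For $j\ne i$, Eq. (9) gives $\mathbb E|\psi_j|\le\varepsilon\sum_{k:\,d(i,k)=1}\mathbb E|G^t_{jk}|$. Now use induction on the distance, over all pinned systems.

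(b) In Eq. (10), $\mu_i=\inf_s[V(t+s)-V(t)]/s^2$ equals $b$ plus a quantity independent of $b$. So $0\le\mu_i<\mu$ confines $b$ to an interval of length $\mu$.

(c) Let $\mathcal B$ be the event $\sum_{j,k\ne i}H_{ij}G^t_{jk}H_{ki}\le C$. It depends only on $t$ and the environment. It holds in Eq. (10), because this sum equals $H_{ii}-2b$. On $\mathcal B$, the Cauchy–Schwarz inequality gives $\psi_j^2\le CG^t_{jj}$ for $j\neq i$.

Suppose that $\mathbb P(G_{jj}>\sigma)\le C\sigma^{-\beta}$ in all pinned systems. Then $\psi_j\mathbf 1_{\mathcal B}$ has bounded moments of every order $q<2\beta$. By interpolation with (a), these moments decay exponentially in $d(i,j)$. Minkowski's inequality then bounds $\mathbb E[\|\psi\|_1^q;\mathcal B]$ for $1\le q<2\beta$.

Equation (11) with $z=\psi$ gives $|\gamma|\le C\sqrt b\,\|\psi\|_4^2$. So for $Y=1$ or $Y=\|\psi\|_1$, Eq. (10) yields

$$\mathbb P(YG_{ii}>\sigma)\le C\sigma^{-5/2}\sup_t\mathbb E\big[Y^{5/2}\|\psi\|_1^2;\mathcal B\big]. \tag{12}$$

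Equation (10) alone gives $\beta=2$. Taking $Y=1$ requires $q=2<4$, and improves this to $\beta=5/2$. Taking $Y=\|\psi\|_1$ then requires $q=9/2<5$, and proves (c). ∎

**Lemma 2.** Let $P$ be a set of frozen sites. Let $\Delta_j$ be the diameter of the set of values taken by a free coordinate $j$ in all minimizers, as the values on $P$ range over all reals. Then $\mathbb E\Delta_j\le(C_0\varepsilon)^{d(j,P)}$.

*Proof.* Freeze $x_j=t$ as well. Let $f_-(t)$ and $f_+(t)$ be the infimum and supremum of $\partial_jW$ over all values on $P$ and all minimizers. For each choice of values on $P$, the function $w$ of site $j$ is Lipschitz, and $f_-\le w'\le f_+$ almost everywhere.

Put $w_\pm(t)=\int_{-K}^tf_\pm$. Let $t_\pm(h)$ minimize $v_j+w_\pm$ on $[-K,K]$, where $h=\theta_{j1}$. These minimizers are unique for almost every $h$. Since $w-w_-$ and $w_+-w$ are nondecreasing, every minimizer of $v_j+w$ lies in $[t_+,t_-]$.

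The two minimal values have $h$-derivatives $t_\pm$. For large positive $h$ both minima are at $-K$, and for large negative $h$ both are at $K$. Hence

$$\int(t_--t_+)\,dh=w_+(K)-w_-(K),\qquad\text{so}\qquad \mathbb E\Delta_j\le C\int_{-K}^K\mathbb E(f_+-f_-)\,dt .$$

We always have $f_+-f_-\le2\varepsilon$. If $d(j,P)>1$, we also have $f_+-f_-\le\varepsilon\sum_k\Delta_k^t$. The sum runs over the free neighbors of $j$, and $\Delta_k^t$ is the diameter with $x_j=t$ frozen. Induction on the distance completes the proof. ∎

### B. Soft modes of the ground state

The lower bounds require environments that distort site $i$ only slightly. For $j\ne i$, put $\alpha_j=\alpha\,d(i,j)^{-D-2}$, with the constant $\alpha$ chosen so that $\sum_j\alpha_j\le1$. For $z$ with $z_i=0$, define

$$\mathcal D_y(z)=U(y+z)-U(y)-\nabla U(y)\cdot z.$$

A vector is called bounded if its sup norm is at most a fixed constant.

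**Lemma 3.** There is a constant $\kappa>0$ such that, for small $\varepsilon$ and each $t\in[-K,K]$, the following holds with probability at least $3/4$ over the environment. We then call the environment *good at $t$*.

(a) The derivatives $w',w'',w'''$ at $t$ are $O(\varepsilon)$. For $|t+s|\le K$,

$$V(t+s)-V(t)=as+bs^2+\gamma s^3+\Theta(s)s^4,\qquad \tfrac12\le\Theta\le2, \tag{13}$$

with $\Theta$ independent of $\theta_i$.

(b) For all $t'\in[-K,K]$ and all bounded $z$ with $z_i=0$,

$$\mathcal D_{y^{t'}}(z)\ge\frac\kappa2\sum_{j\ne i}\alpha_j^2z_j^2. \tag{14}$$

*Proof.* Take the margins $\mu_j$ in the system pinned at $x_i=t$, and the diameters $\Delta_j$ with $P=\{i\}$. Require that $t$ be regular and that, for all $j\ne i$,

$$\mu_j\ge\kappa\alpha_j,\qquad |\psi_j|+\Delta_j\le\sqrt\varepsilon\,\alpha_j^2 .$$

By Lemmas 1 and 2 and Markov's inequality, this fails with probability at most $C\kappa+C\sqrt\varepsilon$. We choose $\kappa$ small, and then $\varepsilon$ small.

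On this event,

$$\mathcal D_{y^t}(z)\ge\max_j\mu_jz_j^2\ge\sum_j\alpha_j\mu_jz_j^2\ge\kappa\sum_j\alpha_j^2z_j^2 .$$

Now replace $y^t$ by $y=y^{t'}$, or by $y=y^t+s\psi$ with $|s|\le2K$. Along the segment that defines $\mathcal D$, the Hessian entries $H_{jk}$ with $j,k\ne i$ change by at most $C\sqrt\varepsilon\,\alpha_j^2$. Here we use that neighboring $\alpha_j$ are comparable, and that these entries depend on $x_i$ only through $W$. So the bound (14) holds for both choices of $y$. This proves (b).

Take $y=y^t+s\psi$. For $j\ne i$, both $\partial_jU(y^t)$ and $(H\psi)_j$ vanish, so $|\partial_jU(y)|\le C\sqrt\varepsilon\,s^2\alpha_j^2$. Completing the square in $z$ gives

$$U(y)\ge V(t+s)\ge U(y)-\sum_{j\ne i}\frac{|\partial_jU(y)|^2}{2\kappa\alpha_j^2}\ge U(y)-C\varepsilon s^4 .$$

Since $\sum_{j\ne i}\psi_j^2\le\varepsilon$, the first four $s$-derivatives of $U(y)-v_i(t+s)$ are $O(\varepsilon)$. Taylor's theorem gives (a). ∎

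We can now derive the zero-temperature law predicted in Refs. [3,4], with the uniform constants that we need:

$$\mathcal N_0(\omega)\le C\omega^5\ \text{ for all }\omega,\qquad \mathcal N_0(\omega)\ge c\,\omega^5\ \text{ for small }\omega. \tag{15}$$

For the upper bound, delete from $G$ the rows and columns with $\sum_j|G_{ij}|>\sigma$. The remaining matrix has norm at most $\sigma$. By interlacing, $n_G(\sigma)$ is at most the number of deleted rows, and Lemma 1(c) applies.

For the lower bound, restrict Eq. (10) to small $|t|$, to environments good at $t$, and to $\gamma^2<b<1/2\sigma$. For large $\sigma$ the density $f_i$ is bounded below there. Equation (13) shows that $t$ is the global minimum. Hence

$$\mathbb P(G_{ii}>\sigma)\ge c\int_0^{1/2\sigma}b^{3/2}\,db\ge c\,\sigma^{-5/2}.$$

By convexity, $\operatorname{Tr}(G-\sigma)_+\ge\sum_i(G_{ii}-\sigma)_+$. Combining this with the upper bound, we obtain for any $M>1$

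$$cN\sigma^{-3/2}\le\int_\sigma^\infty\mathbb E\,n_G(u)\,du\le M\sigma\,\mathbb E\,n_G(\sigma)+CN(M\sigma)^{-3/2}.$$

A large constant $M$ completes the proof of Eq. (15).

### C. Thermal configurations

The next lemma is the source of the term linear in $T$.

**Lemma 4.** Let $B$ be a set of $n$ sites, and let $0<E<1/2$. With probability at least $1-Cn^2E\ln(1/E)$, every $z$ supported in $B$ with $\Phi(z)\le E$ satisfies

$$\|z\|_4^4\le nE,\qquad \|z\|_H^2\le CnE. \tag{16}$$

*Proof.* By Eq. (11), it suffices to show that $\|z\|_\infty\le E^{1/4}$. Suppose instead that $\|z\|_\infty=|z_j|\in[r,2r]$, where $r=2^mE^{1/4}$ and $m\ge0$. Since $z$ is bounded, there are at most $C\ln(1/E)$ possible values of $m$. We apply Eq. (10) at site $j$, where $b$ is restricted in two ways.

First, $z_j^2\le G_{jj}\|z\|_H^2$. With Eq. (11), this gives

$$2b=1/G_{jj}\le(4E+Cnr^4)/r^2\le Cnr^2 .$$

Second,

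$$0\le\min_{|s|\ge r}\,[V(t+s)-V(t)]\le E .$$

This minimum increases with $b$ at a rate of at least $r^2$. So $b$ lies in an interval of length at most $E/r^2$.

The probability is therefore at most $Cnr^2\cdot E/r^2=CnE$. Summing over $j$ and $m$ proves the lemma. ∎

From now on $\ell=\lceil40\ln(1/T)\rceil$. For a given site $i$, let $B_1,B_2,B_3$ be the balls around it of radii $\ell,2\ell,3\ell$. Put $n=|B_3|\le\Lambda$ and $E=C_1nT\ln(1/T)$, where $C_1$ is a large constant.

**Lemma 5.** The following holds on an event that does not involve $\theta_i$ and has probability at least $1-T$. There is a set $\Omega$ of configurations, of Gibbs probability at least $1-T^{10}$, such that each $x\in\Omega$ agrees on $B_1$ with some $x^*+z$, where $z$ is supported in $B_2$ and $\Phi(z)\le E$.

*Proof.* Condition on the coordinates outside $B_3$, and let $U_{\min}$ be the minimum of $U$ over those inside. The Hessian is bounded near the minimizer, and the $v_j$ are confining. Therefore

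$$\int e^{-(U-U_{\min})/T}\ge(c\sqrt T)^n,\qquad \int e^{-(U-U_{\min})}\le C^n .$$

The conditional probability that $U-U_{\min}>E/2$ is thus at most $(C/\sqrt T)^n\exp[-\tfrac E2(\tfrac1T-1)]\le T^{10}$. Let $\Omega$ be the set where $U-U_{\min}\le E/2$.

Apply Lemma 2 with $B_3\setminus B_1$ free and all other sites in $P$. With probability at least $1-T$, we have $\sum_{d(i,j)=2\ell}\Delta_j\le T$.

For $x\in\Omega$, let $x'$ be obtained from $x$ by minimizing over $B_3\setminus B_1$. The ground state $x^*$ is also a minimizer over this annulus. So $x'$ and $x^*$ differ by a total of at most $T$ on the sphere $d(i,j)=2\ell$.

Exchange their parts inside $B_2$. Let $\tilde x$ equal $x'$ on $B_2$ and $x^*$ elsewhere, and let $\hat x$ be the opposite combination. Only mixed derivatives of $W$ across the sphere contribute to the change in total energy, so

$$U(\tilde x)+U(\hat x)\le U(x')+U(x^*)+CT .$$

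Since $\hat x$ agrees with $x$ outside $B_3$, we have $U(\hat x)\ge U_{\min}$. Also $U(x')\le U(x)\le U_{\min}+E/2$. Hence $z=\tilde x-x^*$ satisfies $\Phi(z)\le E/2+CT\le E$. ∎

### D. From the bare to the effective Hessian

We prove Theorem 2. Define the anharmonic part of the force, $q=\nabla U(x)-H(x-x^*)$. Put $\rho=Gq$ and $R=\operatorname{Cov}(\rho)/T$, where covariances are thermal. Then

$$x-x^*=G\nabla U-\rho. \tag{17}$$

Integration by parts gives $\operatorname{Cov}(x_j,\partial_kU)=T\delta_{jk}$. So for every vector $\varphi$,

$$\varphi\cdot(G-\chi)\varphi=\operatorname{Cov}(\varphi\cdot x,\varphi\cdot\rho)/T .$$

The Cauchy–Schwarz inequality gives, for any $0<\eta\le1$, the matrix inequalities

$$\Big(1-\frac\eta2\Big)\chi-\frac R{2\eta}\le G\le\Big(1+\frac\eta2\Big)\chi+\frac R{2\eta}. \tag{18}$$

Restrict them to the spectral subspace where $R\le\eta^2\sigma$. The min–max principle yields

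$$n_G\big((1+\eta)\sigma\big)-n_R(\eta^2\sigma)\le n_\chi(\sigma)\le n_G\big((1-\eta)\sigma\big)+n_R(\eta^2\sigma).$$

Theorem 2 therefore follows once we show, for $\eta=T^{1/12}$, that

$$N^{-1}\,\mathbb E\,n_R(\eta^2/\omega^2)\le e(\omega). \tag{19}$$

Only the diagonal of $R$ is needed. Deleting the rows and columns with $R_{ii}>u$, and bounding the rest by its trace, gives

$$n_R(u)\le\sum_i\min(1,R_{ii}/u).$$

Fix $i$. Split the $i$th column of $G$ as $g+g'$, where $g$ is its restriction to the sites with $d(i,j)<\ell$. By Lemmas 1(a), 4 and 5, outside an event of probability $\Lambda T$, three statements hold:

- $\|g'\|_1\le T^{10}$.
- The conclusion of Lemma 4 holds with $B=B_2$.
- The conclusion of Lemma 5 holds.

Put $S=1+\sum_{j\in B_2}G_{jj}$. Every $u$ supported in $B_2$ satisfies $\|u\|_4^2\le\|u\|_2^2\le S\|u\|_H^2$. By Eq. (11), $|U'''(u,u,u)|\le CS\|u\|_H^3$. Polarization then gives, for $z$ supported in $B_2$,

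$$|U'''(g,z,z)|\le CS\|g\|_H\|z\|_H^2 .$$

We also have $\|g\|_H\le\sqrt{G_{ii}}+C\|g'\|_2\le C\sqrt S$, and hence $\|g\|_2\le CS$.

The quantity $g\cdot q$ depends only on the coordinates in $B_1$. For $x\in\Omega$ we may therefore evaluate it at $x^*+z$. Taylor's theorem and Eq. (16) give

$$|g\cdot q|\le\tfrac12|U'''(g,z,z)|+C\|g\|_2\|z\|_4^2\|z\|_2\le CS^{3/2}nE .$$

The thermal moments of each $q_j$ are bounded. So the complement of $\Omega$ contributes at most $CnS^2T^5$ to $\langle(g\cdot q)^2\rangle$, and $\langle(g'\cdot q)^2\rangle\le CT^{20}$. Since $\rho_i=(g+g')\cdot q$, we conclude that

$$R_{ii}\le\Lambda\,T\,S^3. \tag{20}$$

Lemma 1(c) and a union bound give $\mathbb P(S>\sigma)\le\Lambda\sigma^{-5/2}$. Integrating this tail,

$$\mathbb E\min(1,R_{ii}/u)\le\Lambda T+\Lambda(T/u)^{5/6}.$$

For $u=\eta^2/\omega^2$, Young's inequality bounds the last term:

$$\Lambda\,(\eta\omega^5)^{1/3}\,(T^{5/4}\eta^{-3})^{2/3}\le\eta\omega^5+\Lambda^{3/2}T .$$

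This proves Eq. (19), and with it Eq. (8).

At arbitrary coupling, take all three balls to be the whole system, and take $g'=0$. Lemma 4 and the first paragraph of the proof of Lemma 5 do not use small $\varepsilon$. Only the tail of $S$ needs a new argument. At the site with the largest $G_{ii}$ we have $|\psi_j|\le1$ for all $j$. Equations (10) and (11) then give $\mathbb P(\max_iG_{ii}>\sigma)\le CN^{3/2}\sigma^{-5/2}$. The argument above now applies with $\Lambda$ a power of $N\ln(1/T)$. If $E\ge1/2$, the claim is trivial because $e(\omega)\ge1$. ∎

Equations (8) and (15), with $p>p'$ and $T_0$ small, give Eq. (6) and the upper bound in Eq. (7).

### E. Finite averaging times

The Newtonian flow preserves the canonical ensemble, so $\Sigma_\tau=\Sigma-\operatorname{Cov}(\bar x)$. In particular $\mathcal N_{T,\tau}\le\mathcal N_T$, which is the required upper bound.

For the lower bound, average Eq. (17) over time. Newton's equation gives $\overline{\nabla U}=[\dot x(0)-\dot x(\tau)]/\tau$, whose covariance is at most $4T/\tau^2$. Time averaging does not increase the covariance of $\rho$. Hence $\operatorname{Cov}(\bar x)/T\le8G^2/\tau^2+2R$. Together with Eq. (18) at $\eta=1$, this gives

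$$\chi_\tau\ge\tfrac23G-8G^2/\tau^2-3R .$$

Intersect the spectral subspace where $4\sigma<G\le\tau^2/48$ with the one where $R\le\sigma/3$. On the intersection, $\chi_\tau>\sigma$. Taking $\sigma=\omega^{-2}$ and using Eq. (19),

$$\mathcal N_{T,\tau}(\omega)\ge\mathcal N_0(\omega/2)-\mathcal N_0(7/\tau)-e(\omega).$$

By Eq. (15), this is at least $c\,\omega^5$ when $\omega\tau\ge C$ and $(TL)^{1/5}\le\omega\le\omega_0$. Theorem 1(a) is proved. ∎

### F. Breakdown of the quartic law

It remains to prove the lower bound in Eq. (7). We construct two-level systems of size $r=\ln^{-m}(1/T)$, where the constant $m$ is chosen below. Note that $r^4\gg E\ge T$ for small $T$.

Fix $i$. Require that its environment be good at $t=0$, that the event of Lemma 5 hold, and that $\sum_{d(i,j)\ge\ell}\Delta_j\le T^{10}$ for $P=\{i\}$. These conditions hold together with probability at least $1/2$.

*A balanced double well.* In Eq. (13) at $t=0$, take

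$$-2r^2\le b\le-r^2,\qquad |\gamma|\le r/4. \tag{21}$$

Let $\nu$ be the probability measure on $J=[-4r,4r]$ with density proportional to $e^{-V/T}$. Put $\hat a=a/r^3$ and $f(u)=[V(ru)-V(0)]/r^4$. Equations (13) and (21) give the following bounds.

1. For $|u|\le1/20$, we have $f\ge-|\hat a|/20-3/400$.
2. For $1/4\le|u|\le1/2$ and $\hat au\le0$, we have $f\le-|\hat a|/4-3/128$.
3. If $\hat a=\pm2$, then $f\ge0$ on the side $\pm u>0$. This uses $2-2u-u^2/4+u^3/2>0$ for $u\ge0$.
4. If $|\hat a|\le3$ and $|u|\ge4$, then $f\ge1$. Beyond $|ru|=K$ this follows because $V$ increases outward.

By (2), (3) and continuity, there is an $a_0$ with $|a_0|\le2r^3$ at which $\nu$ has median zero. By (1) and (2), the $\nu$-weight of $[-r/20,r/20]$ is at most $e^{-r^4/100T}$. So at $a=a_0$ the variance of $\nu$ is at least $cr^2$.

This remains true for $|a-a_0|\le T/r$, since the density changes by a factor between $e^{-8}$ and $e^8$. These conditions on $(a,b,\gamma)$ have probability at least $c\,(T/r)\,r^2\,r=cTr^2$. We assume them from now on.

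*Thermal motion of the environment.* We must check that the other coordinates do not destroy this balance. Let $x\in\Omega$ and $t=x_i$, and let $\tilde x=x^*+z$ be the configuration of Lemma 5. Then $V(t)\le\min V+E$, so $t\in J$ by (4). Also $\mathcal D_{y^t}(\tilde x-y^t)=U(\tilde x)-V(t)\le E$. By Eq. (14), the restriction $\xi$ of $x-y^t$ to $B_1$ satisfies $\|\xi\|_2^2\le\Lambda T$.

Let $t'\in J$. The minimality of $y^{t'}$ and the bound $|\partial_iW|\le\varepsilon$ show that $y^{t'}$, with its $i$th coordinate reset to zero, has energy at most $V(0)+2\varepsilon|t'|$. Equation (14) then gives $|y_j^{t'}-y_j^0|\le\Lambda\sqrt r$ on $B_1$. Here $\Lambda$ does not depend on $m$.

Let $B'$ be the ball of radius $\ell-1$ around $i$, and let $\delta$ be the restriction of $y^{t'}-y^t$ to $B'$. The difference $U(x+\delta)-U(x)$ depends only on the coordinates of $x$ in $B_1$. We may therefore replace $x$ by $y^t+\xi$, and obtain

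$$U(x+\delta)-U(x)=U(y^t+\delta)-V(t)+\nabla U(y^t+\delta)\cdot\xi+\mathcal D_{y^t+\delta}(\xi)-\mathcal D_{y^t}(\xi).$$

We have $\|y^t+\delta-y^{t'}\|_1\le T^{10}$. So $U(y^t+\delta)=V(t')+O(T^{10})$, and the gradient term is $O(T^{10})$. The last two terms differ by at most $C\|\delta\|_\infty\|\xi\|_2^2\le\Lambda\sqrt r\,T$. Choosing $m$ large, we get

$$\big|U(x+\delta)-U(x)-V(t')+V(t)\big|\le T\qquad\text{for all }t'\in J. \tag{22}$$

Now condition the Gibbs measure on the coordinates outside $B'$, on the event $x_i\in J$, and on the differences $x_j-y_j^{x_i}$ for $j\in B'\setminus\{i\}$. Passing to these differences is a shear and preserves volume. The remaining freedom is exactly the curve $t'\mapsto x+\delta$.

On every such curve that meets $\Omega$, Eq. (22) shows that the density of $x_i$ is within a factor $e^2$ of that of $\nu$. Its variance is thus at least $cr^2$. Further conditioning can only lower the mean variance, so

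$$\big\langle\operatorname{Var}(x_i\mid x_j,\ j\notin B')\big\rangle\ge cr^2. \tag{23}$$

This holds with probability at least $cTr^2$ over the disorder.

*Counting the modes.* Choose at least $N/\Lambda$ sites at mutual distances greater than $2\ell$. Their balls $B'$ do not interact, so they are independent given the coordinates outside them. By the law of total covariance, the submatrix of $\Sigma$ on the chosen sites dominates the diagonal matrix of the conditional variances in Eq. (23).

Each chosen site at which Eq. (23) holds therefore contributes an eigenvalue of $\chi$ of at least $cr^2/T$. Thus $\mathcal N_T(\omega)\ge cTr^2/\Lambda$ for $\omega^2>T/(cr^2)$. Enlarging $p$ completes the proof of Theorem 1. ∎

## IV. Summary and discussion

We have proved the integrated quartic law for the effective Hessian of an interacting model glass with many-body forces, uniformly in the system size. Within the range of Eq. (6), the exponents 3 and 5 are excluded. Theorem 2 shows that the count in this range is independent of temperature to leading order. This is the behavior seen in the collapse of the silica data of Ref. [11].

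The law does not extend to $\omega\to0$ at fixed temperature. Up to logarithms, a fraction $T$ of the sites hosts a thermally balanced double well. Each such well appears in $H^{(\rm eff)}$ as a mode of frequency about $\sqrt T$. These modes outnumber the $\omega^5$ vibrational ones below $T^{1/5}$. In equilibrium, the estimate $\omega_{\min}\sim N^{-1/5}$ used in Ref. [11] should therefore not be extrapolated to large $N$. The expected number of modes below $\sqrt{TL}$ already exceeds one when $N>L/T$.

The results have definite limits. The model has quenched on-site disorder and no phonons, and uniformity in $N$ requires weak coupling, so the theorems do not cover silica itself. They concern integrated densities, and the powers of the logarithm are not optimized. They also assume equilibrium initial conditions, and Eq. (7) concerns the Gibbs covariance. A measurement confined to one basin, as in Ref. [11], may see the quartic law continue below $T^{1/5}$. How far it continues for a given averaging time remains open.
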